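\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\baselineskip=17pt

\title{Iterated product sets with shifts: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite set $A\subset\QQ$ satisfies
$$\max\{|A^{(k)}|,|(A+1)^{(k)}|\}\gg_{k,\eps}|A|^{k-\eps},$$
where $A^{(k)}$ is the $k$-fold product set. This was conjectured by Hanson, Roche-Newton and Zhelezov. Moreover, $|(A+1)^{(k)}|\geq |A|^{k-o(1)}$ whenever $|AA|\leq |A|^{2-\delta}$, and $|(A+1)^{(k)}|\sim|A|^k/k!$ whenever $|AA|\leq|A|^{3/2-\delta}$.

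We prove a structure theorem for sets whose $k$-fold product set has any power saving. We combine it with the Bombieri--Lang conjecture, which we quote from a December 2026 preprint of OpenAI.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\QQ$ and a positive integer $k$, write
$$A^{(k)}:=\{a_1\cdots a_k: a_1,\dots,a_k\in A\},\qquad AA:=A^{(2)}.$$
A guiding principle of sum-product theory, going back to Erd\H{o}s and Szemer\'edi \cite{ES}, is that multiplicative structure does not survive addition. Chang \cite{Ch} and Bourgain and Chang \cite{BC} showed that if $AA$ is small then the iterated sum sets of $A$ are nearly as large as possible. Hanson, Roche-Newton and Zhelezov \cite{HRZ} found the following counterpart for an additive shift.

\begin{Theorem}[\cite{HRZ}]\label{thm:HRZ}
If $A\subset\QQ$ is finite, $|AA|=K|A|$ and $k\geq2$, then
$$|(A+1)^{(k)}|\geq\frac{|A|^k}{(8k^4)^{kK}}.$$
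\end{Theorem}

They conjectured that, with no hypothesis on $A$, one of $A^{(k)}$ and $(A+1)^{(k)}$ has size close to $|A|^k$.

Theorem \ref{thm:HRZ} has content only for $K\ll\log|A|$. In a sequel \cite{HRZ2}, the same authors obtained the lower bound $|A|^{k(1-\gamma)-1}K^{-C(\gamma,k)k}$. They also showed that $\max\{|A^{(k)}|,|(A+1)^{(k)}|\}\geq|A|^{b(k)}$ for some $b(k)\to\infty$. Bounds of the shape $|A|^kK^{-C(k)}$ can now be obtained, even over $\mathbb C$, from Freiman-type theorems and the Subspace Theorem; see Mudgal \cite{Mu} and Harrison, Mudgal and Schmidt \cite{HMS}. Such bounds reach the exponent $k$ only when $K=|A|^{o(1)}$.

For $k=2$ and real sets, Garaev and Shen \cite{GS} gave the exponent $5/4$ for $\max\{|AA|,|(A+1)(A+1)|\}$. This was raised to $49/38$ by Stevens and Warren \cite{SW}, and the convexity estimate in \cite{Zhi} gives $75/58$. Over $\mathbb R$ the exponent $2$ is false, as Roche-Newton, Schildkraut and Warren \cite{RSW} showed by adapting the counterexample of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}. A proof of the conjecture must therefore use the arithmetic of $\QQ$. Our arithmetic input is the weak form of the Bombieri--Lang conjecture.

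\begin{Theorem}[Bombieri--Lang; OpenAI \cite{OAI}]\label{thm:BL}
Let $Y$ be a positive-dimensional variety of general type over a number field $F$. Then $Y(F)$ is not Zariski dense in $Y$.
\end{Theorem}

The preprint \cite{OAI} is very recent, and we have not checked its proof. We use Theorem \ref{thm:BL} as a black box, and only in Lemma \ref{lem:ultra}. Theorems \ref{thm:main}, \ref{thm:asymp} and \ref{thm:unit} and Corollary \ref{cor:main} depend on it, and a reader may prefer to regard them as conditional on it. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $k,l\geq2$ be integers and let $\eps>0$. If $A\subset\QQ$ is finite and sufficiently large in terms of $k,l,\eps$, then for every non-zero $u\in\QQ$,
$$|A^{(l)}|\geq|A|^{l-\eps}\qquad\text{or}\qquad|(A+u)^{(k)}|\geq|A|^{k-\eps}.$$
\end{Theorem}

The case $l=k$ is the conjecture of \cite{HRZ}. The case $l=2$ extends Theorem \ref{thm:HRZ} to the whole range $K\leq|A|^{1-\delta}$, with no loss in terms of $K$.

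\begin{Corollary}\label{cor:main}
Let $k\geq2$ and $\eps,\delta>0$. For every finite $A\subset\QQ$ and non-zero $u\in\QQ$,
\begin{equation}\label{eq:conj}
\max\{|A^{(k)}|,|(A+u)^{(k)}|\}\gg_{k,\eps}|A|^{k-\eps}.
\end{equation}
If $|AA|\leq|A|^{2-\delta}$, then $|(A+u)^{(k)}|\gg_{k,\eps,\delta}|A|^{k-\eps}$.
\end{Corollary}

The $\eps$ in \eqref{eq:conj} cannot be removed, by the multiplication table theorem for $A=\{1,\dots,N\}$. One cannot take $\delta=0$, as is shown by $A=\{2^i-1:1\leq i\leq N\}$ and $u=1$. For $K\leq|A|^{1/2-\delta}$ we determine the size of the shifted product set asymptotically.

\begin{Theorem}\label{thm:asymp}
Fix $k\geq2$ and $\delta>0$. If $A\subset\QQ$ is finite with $|AA|\leq|A|^{3/2-\delta}$, then, uniformly in non-zero $u\in\QQ$,
$$|(A+u)^{(k)}|=(1+o(1))\frac{|A|^k}{k!}\qquad\text{as }|A|\to\infty.$$
\end{Theorem}

We do not know whether this formula persists up to $|AA|\leq|A|^{2-\delta}$. Our argument gives no explicit values for the constants in these results.

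Both theorems rest on the following substitute for Freiman's Lemma, which does not use Theorem \ref{thm:BL}.

\begin{Theorem}\label{thm:structure}
Let $k\geq2$ and $0<\eps<1$. Let $A\subset\QQ^*$ be finite with $|A|\geq2$ and $|A^{(k)}|\leq K^{k-1}|A|$. Then there is a subgroup $\Gamma\leq\QQ^*$ of rank $O_{k,\eps}(\log|A|)$ such that all but at most $\eps|A|$ elements of $A$ lie in $O_\eps(K|A|^\eps)$ cosets of $\Gamma$.
\end{Theorem}

For two-fold sum sets in $\FF_2^n$, a theorem of this kind is due to Cohen and Zakharov \cite{CZ}, and the constants were improved by Park \cite{Pa}. Like theirs, our proof is built on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}.

\subsection{Outline of the proof}

Suppose that both product sets in Theorem \ref{thm:main} are small. By Theorem \ref{thm:structure} there is a group $\Gamma$ of rank $r=O(\log|A|)$ such that most of $A$, and most of $A+1$, lies in $|A|^{1-c}$ cosets of $\Gamma$. We can then walk in $A$ by alternately multiplying $a$ and $a+1$ by elements of $\Gamma$, with about $|A|^c$ choices at each step. Walks with given endpoints yield solutions of a linear equation in $\Gamma$. Path counting of this kind appears in \cite{SSZ} and \cite{RZ}.

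The Subspace Theorem bounds the number of solutions exponentially in $r$. Here that is a large power of $|A|$, and we need $2^{o(r)}$ instead. Given exponentially many solutions, we find many tuples of them for which one fixed monomial is a constant times a $q$-th power. These tuples lift to a Kummer cover, and we choose the monomial so that the cover is of general type. Extracting roots in a unit equation is an idea of Siegel. The deduction of uniform bounds from Theorem \ref{thm:BL} by means of fibred powers is due to Caporaso, Harris and Mazur \cite{CHM}, Abramovich and Voloch \cite{AV} and Abramovich \cite{Ab}.

Theorem \ref{thm:structure} is proved in Sections \ref{sec:entropy}--\ref{sec:structure}, and the bound for unit equations in Sections \ref{sec:geometry} and \ref{sec:unit}. The last two sections combine them.

\subsection{Notation}

Logarithms are to base $2$, and all subgroups $\Gamma\leq\QQ^*$ are finitely generated. Implied constants may depend on fixed parameters such as $k$ and $\eps$, but never on the sets, the shift or the group. A solution of
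\begin{equation}\label{eq:unit}
c_1x_1+\dots+c_nx_n=1
\end{equation}
is \emph{non-degenerate} if no non-empty subsum of the left side vanishes. We write $U(n,r)$ for the supremum of the number of non-degenerate solutions in $\Gamma^n$, over all $c_1,\dots,c_n\in\QQ^*$ and all $\Gamma\leq\QQ^*$ of rank at most $r$.

\section{Background on entropy}\label{sec:entropy}

All random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information. In this section and the next, $G$ is a finite-dimensional vector space over $\FF_2$, and $\pi_V:G\to G/V$ is the quotient map. The Ruzsa distance is
$$d[X;Y]:=H(X'+Y')-\tfrac12H(X)-\tfrac12H(Y),$$
where $X',Y'$ are independent copies of $X,Y$. We need two results from \cite{GGMT}.

\begin{Theorem}\label{thm:PFR}
For every $G$-valued random variable $T$ there is a subspace $V$ with
$$H(\pi_VT)\leq11\,d[T;T],\qquad\dim V\leq12H(T).$$
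\end{Theorem}

Indeed, \cite[Theorem 1.8]{GGMT} gives a subspace $V$ whose uniform distribution $U_V$ satisfies
$$2H(\pi_VT)+\dim V-H(T)=2d[T;U_V]\leq11\,d[T;T].$$
The stated form follows because $H(T)\leq H(\pi_VT)+\dim V$ and $d[T;T]\leq H(T)$. The second result is the entropic Balog--Szemer\'edi--Gowers lemma.

\begin{Lemma}[{\cite[Lemma A.2]{GGMT}}]\label{lem:BSG}
Let $Q,Q'$ be jointly distributed in $G$ and let $P=Q+Q'$. Then
$$\sum_p\mathbb P(P=p)\,d[(Q|P=p);(Q'|P=p)]\leq3I(Q:Q')+2H(P)-H(Q)-H(Q').$$
\end{Lemma}

\section{The structure theorem - characteristic two}

We need a form of the Cohen--Zakharov theorem with $k$ summands and with side information, so we give a full proof.

A \emph{source} is a pair $\bX=(X,Z)$ of random variables, with $X$ taking values in $G$. Put $h(\bX):=H(X|Z)$. Let $(X_i,Z_i)$ be independent copies of $(X,Z)$, and write $S_m=X_1+\dots+X_m$ and $Z^m=(Z_1,\dots,Z_m)$. As in \cite{GGMT}, and in Ar{\i}kan's polar codes, we pass to sums and to fibres:
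$$\bX^+:=(S_2,Z^2),\qquad\bX^-:=(X_1,(S_2,Z^2)).$$
We write $\bX^{+-}$ for $(\bX^+)^-$, and so on. We have $h(\bX^-)\leq h(\bX)$, and by the chain rule
\begin{equation}\label{eq:chain}
h(\bX^+)+h(\bX^-)=2h(\bX).
\end{equation}
Also,
\begin{equation}\label{eq:mono}
h(\bX^{+-})=H(S_2|S_4,Z^4)\geq H(X_1|S_4,X_2,X_4,Z^4)=h(\bX^-).
\end{equation}

Call $\bX$ \emph{$(M,\eta)$-spread} if $H(S_m|\pi_VS_m,Z^m)\leq\eta\dim V$ for all $m\leq M$ and all subspaces $V$. If $\bX$ is $(2M,\eta)$-spread then $\bX^+$ and $\bX^-$ are $(M,\eta)$-spread. The next lemma adapts the endgame of \cite{GGMT}.

\begin{Lemma}\label{lem:endgame}
Put $I(\bX):=I(X_1+X_2:X_1+X_3\,|\,S_4,Z^4)$. Then
\begin{equation}\label{eq:fibring}
h(\bX^{+-})+h(\bX^{--})=2h(\bX^-)+I(\bX).
\end{equation}
If $\bX$ is $(2,\eta)$-spread, then $h(\bX^{--})\leq33I(\bX)+24\eta\,h(\bX)$.
\end{Lemma}

\begin{proof}
Let $P=X_1+X_2$, $Q=X_1+X_3$ and $Q'=X_2+X_3$, so that $P=Q+Q'$. Given $(S_4,Z^4)$, these three variables have the same conditional entropy $h(\bX^{+-})$, and each pair has conditional mutual information $I(\bX)$, by symmetry.

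The source $\bX^{-+}$ may be identified with $(Q,\xi)$, where $\xi=(P,S_4,Z^4)$. Hence $h(\bX^{-+})=h(\bX^{+-})-I(\bX)$. Applying \eqref{eq:chain} to $\bX^-$ gives \eqref{eq:fibring}.

Let $T_\xi$ denote $Q$ conditioned on the value of $\xi$. Under the same conditioning, $Q'$ is a translate of $T_\xi$. We apply Lemma \ref{lem:BSG} for each value of $(S_4,Z^4)$ and average, obtaining $\mathbb E_\xi\,d[T_\xi;T_\xi]\leq3I(\bX)$. Theorem \ref{thm:PFR} then provides subspaces $V_\xi$, with quotient maps $\pi_\xi$, such that
$$\mathbb E_\xi H(\pi_\xi T_\xi)\leq33I(\bX),\qquad\mathbb E_\xi\dim V_\xi\leq12h(\bX^{-+})\leq24h(\bX).$$

Take an independent copy $\xi'$ of $\xi$, and take $T_{\xi'}$ independent of $T_\xi$. The pair $(\pi_\xi T_\xi,T_\xi+T_{\xi'})$ determines $\pi_\xi T_{\xi'}$, so
$$H(T_\xi|T_\xi+T_{\xi'})\leq H(\pi_\xi T_\xi)+H(T_{\xi'}|\pi_\xi T_{\xi'}).$$
Since $\bX$ is $(2,\eta)$-spread and conditioning reduces entropy, the average of the last term over $\xi'$ is at most $\eta\dim V_\xi$. Averaging over $\xi$ as well gives $h(\bX^{-+-})\leq33I(\bX)+24\eta\,h(\bX)$. Finally, $h(\bX^{--})\leq h(\bX^{-+-})$ by \eqref{eq:mono}.
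\end{proof}

\begin{Lemma}\label{lem:F2}
Let $k\geq2$ and $\eps>0$. For every source $\bX$ there is a subspace $V$ with $\dim V\ll_{k,\eps}h(\bX)$ and
$$H(\pi_VS_k|Z^k)\geq(k-\eps)H(\pi_VX|Z).$$
\end{Lemma}

\begin{proof}
Let $p=\lceil\log k\rceil$, and let $j\geq p$ be an integer which is large in terms of $k$ and $\eps$. Put $\eta=j^{-2}$ and $M=2^{j^2+j}$. Choose $V$ to maximise
$$\sum_{m\leq M}H(S_m|\pi_VS_m,Z^m)-\eta\dim V.$$
Comparison with the zero subspace gives $\dim V\leq M^2h(\bX)/\eta$. Comparison with the subspaces containing $V$ shows that $(\pi_VX,Z)$ is $(M,\eta)$-spread. We replace $\bX$ by this source and write $h=h(\bX)$. It remains to show that $H(S_k|Z^k)\geq(k-\eps)h$.

Let $\bX_t$ be obtained from $\bX$ by applying $t$ independent uniformly random signs. By \eqref{eq:chain} we have $\mathbb E\,h(\bX_t)=h$. Put $D_t=\mathbb E\,h(\bX_t^-)\leq h$. By Lemma \ref{lem:endgame}, $D_{t+1}-D_t=\frac12\mathbb E\,I(\bX_t)\geq0$, and
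\begin{equation}\label{eq:minusminus}
\mathbb E\,h(\bX_t^{--})\leq66(D_{t+1}-D_t)+24\eta h\qquad(t<j^2+j).
\end{equation}
By the pigeonhole principle we may fix $t\in\{j,2j,\dots,j^2\}$ with $D_{t+j}-D_t\leq h/j$.

For a source $\bY$, let $\bY^{[i]}$ be the result of applying the sign $+$ exactly $i$ times. Telescoping \eqref{eq:chain} gives
\begin{equation}\label{eq:telescope}
\sum_{i=0}^{n-1}2^{-i}h(\bY^{[i]-})=2\left(h(\bY)-2^{-n}h(\bY^{[n]})\right).
\end{equation}
The numbers $d_i=2^{-i}\,\mathbb E\,h(\bX_t^{[i]-})$ therefore satisfy $d_0+\dots+d_{j-1}\leq2h$. The $i$ signs following the first $t$ are all $+$ with probability $2^{-i}$, so \eqref{eq:fibring} gives
$$d_{i+1}\geq d_i-2^{-i-1}\,\mathbb E\,h(\bX_t^{[i]--})\geq d_i-\tfrac12\,\mathbb E\,h(\bX_{t+i}^{--}).$$
By \eqref{eq:minusminus}, it follows that $d_i\geq d_0-33h/j-12j\eta h=D_t-45h/j$ for all $i<j$. Hence $D_t\leq47h/j$.

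For $i<p$ we have $2^{-i}h(\bX^{[i]-})\leq D_i\leq D_t$. By subadditivity and \eqref{eq:telescope},
$$kh-H(S_k|Z^k)\leq2^ph-h(\bX^{[p]})\leq p2^{p-1}D_t\leq\frac{47p2^{p-1}}{j}\,h.$$
This is at most $\eps h$ when $j$ is large.
\end{proof}

\section{The structure theorem - concluding the proof}\label{sec:structure}

We now pass from $\FF_2$ to a general abelian group. The device of reducing modulo $2$ in the group generated by the differences comes from Green, Manners and Tao \cite{GMT}.

\begin{Lemma}\label{lem:lift}
Let $k\geq2$ and $\eps>0$. Let $X$ be uniform on a finite subset $B$ of an abelian group, written additively, and let $kB$ be the $k$-fold sum set. There are a subgroup $\Gamma$ of rank $O_{k,\eps}(\log|B|)$ and a partition of $B$, with each cell inside a coset of $\Gamma$, such that the cell $Z$ containing $X$ satisfies
$$H(Z)\leq\frac{1}{k-1}\log\frac{|kB|}{|B|}+\eps\log|B|.$$
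\end{Lemma}

\begin{proof}
We keep the notation $S_k$ and $Z^k$. Call a partition \emph{admissible} if $I(S_k:Z^k)\geq(k-\eps)H(Z)$. The trivial partition is admissible. Take an admissible partition with as many cells as possible, and choose a point $b_z$ in each cell $z$. Let $\Gamma$ be the group generated by the values of $X-b_Z$.

Let $\overline X$ be the class of $X-b_Z$ in $G=\Gamma/2\Gamma$. Apply Lemma \ref{lem:F2} to $(\overline X,Z)$ to obtain a subspace $V$ of dimension $O(\log|B|)$, and put $Y=\pi_V\overline X$. Given $Z^k$, the sum $Y_1+\dots+Y_k$ is determined by $S_k$, and also by $Y^k=(Y_1,\dots,Y_k)$. Therefore
\begin{align*}
I(S_k:Z^k,Y^k)&\geq I(S_k:Z^k)+H(Y_1+\dots+Y_k|Z^k)\\
&\geq(k-\eps)\big(H(Z)+H(Y|Z)\big).
\end{align*}
So the refinement defined by $(Z,Y)$ is admissible. By maximality, $Y$ is constant on each cell. It vanishes at each $b_z$, so $Y=0$. Thus $V=G$, and the rank of $\Gamma$ is at most $\dim G\ll\log|B|$.

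Finally,
$$\log|kB|\geq I(S_k:Z^k)+H(S_k|Z^k)\geq(k-\eps)H(Z)+H(X|Z)=\log|B|+(k-1-\eps)H(Z).$$
The lemma follows because $H(Z)\leq\log|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $L=\log|A|$, and let $B\subset A$ with $|B|\geq\eps|A|$. Lemma \ref{lem:lift}, applied in $\QQ^*$ with parameter $\eps/2$, gives a partition of $B$ with $H(Z)\leq\log(K/\eps)+\eps L/2$.

Call a cell \emph{large} if its probability is at least $2^{-H(Z)-\eps L/2}$. There are at most $K|A|^\eps/\eps$ large cells. By Markov's inequality, the other cells have total probability at most
$$\frac{H(Z)}{H(Z)+\eps L/2}\leq\frac1{1+\eps/2}\leq1-\frac\eps3.$$
Starting from $B=A$, remove the large cells and repeat. After $O_\eps(1)$ steps, fewer than $\eps|A|$ elements remain. We take $\Gamma$ to be the product of the groups obtained at these steps.
\end{proof}

\section{Unit equations - the main lemma}\label{sec:geometry}

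Varieties are geometrically irreducible. A variety is of \emph{general type} if a smooth projective model of it has big canonical divisor. In this section we work over an algebraically closed field of characteristic zero. The following lemma says that sufficient ramification over the boundary of a torus forces general type. What matters is that $d$ does not depend on $s$.

\begin{Lemma}\label{lem:gt}
Let $W\subset\Gm^n$ be a closed subvariety of dimension $w\geq1$ with finite stabiliser in $\Gm^n$. There is a positive integer $d$ with the following property. Let $s\geq1$, let $Y$ be a variety, and let $x_i=(x_{i1},\dots,x_{in})$, for $1\leq i\leq s$, be rational maps from $Y$ to $W$. Suppose that
\begin{enumerate}[(i)]
\item the map $(x_1,\dots,x_s)$ is generically finite onto its image;
\item for each $I\subset\{1,\dots,s\}$, the image of $(x_i)_{i\in I}$ has dimension at least $(w-\frac12)|I|$;
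\item for each $\ZZ$-valued valuation $v$ of the function field of $Y$ which is trivial on constants, the number $\sigma(v):=\sum_i\max_j|v(x_{ij})|$ is either $0$ or at least $d$.
\end{enumerate}
Then $Y$ is of general type.
\end{Lemma}

\begin{proof}
Let $\widetilde W\to W$ be a resolution of singularities. Let $\overline W$ be a smooth projective compactification of $\widetilde W$ whose boundary $D$ is a simple normal crossings divisor. A closed subvariety of a torus with finite stabiliser is of logarithmic general type (see \cite{Ii}, \cite{Vo}), which means that $K_{\overline W}+D$ is big. By Kodaira's lemma, for some $m\geq1$ there is a non-zero section $\omega$ of $m(K_{\overline W}+D)$ which remains a section when it is multiplied or divided by any one of the $n$ coordinate functions. We take $d=4m$.

Call $I$ \emph{free} if $(x_i)_{i\in I}$ maps $Y$ dominantly to $W^I$. We claim that there is a list $I_1,\dots,I_t$ of free sets, with $t\geq4$, such that every index lies in at least $t/2$ of them. By linear programming duality, and by repeating the list if necessary, it suffices to find a free set carrying at least half of any given non-negative weights on the indices. Order the indices by decreasing weight. Let $I$ consist of those $i$ for which adjoining $x_i$ to its predecessors raises the dimension of the image by $w$. Then $I$ is free. Every other index raises the dimension by at most $w-1$, so by (ii) the set $I$ contains at least half of every initial segment. It therefore carries at least half of the weight, which proves the claim.

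We may assume that $Y$ is smooth and projective. By (ii) each $x_i$ is dominant, so it may be regarded as a rational map to $\overline W$. Let $I$ be free. By (i) we can choose $f_1,\dots,f_p$ among the $x_{ij}$ which form a transcendence basis for the function field of $Y$ over that of $W^I$. For each $i\in I$ write $\omega=g_i\theta_i^{\otimes m}$, where $\theta_i$ is a rational $w$-form, and set
$$\Omega_I:=\prod_{i\in I}x_i^*g_i\cdot\Big(\bigwedge_{i\in I}x_i^*\theta_i\wedge\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_p}{f_p}\Big)^{\otimes m}.$$
This is a non-zero rational $m$-canonical form on $Y$, and it does not depend on the choice of the $\theta_i$.

Let $v$ be the order of vanishing along a prime divisor of $Y$. Each map $x_i$ to $\overline W$ is defined at the generic point of this divisor. At the image point, choose $\theta_i$ to be a local generator of $K_{\overline W}+D$ of the form $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_w}{z_w}$. (Take local coordinates adapted to $D$, and add $1$ to those which do not define a component of $D$.) The choice of $\omega$ gives $v(x_i^*g_i)\geq\max_j|v(x_{ij})|$. A wedge product of logarithmic differentials has at most a simple pole, so
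\begin{equation}\label{eq:order}
v(\Omega_I)\geq\sum_{i\in I}\max_j|v(x_{ij})|-m.
\end{equation}
If $\sigma(v)=0$, then the image points lie in $\widetilde W$, because $W$ is closed in the torus and $\widetilde W\to W$ is proper. In that case the $\theta_i$ are regular at these points and $f_1,\dots,f_p$ are units, so $v(\Omega_I)\geq0$.

Let $\Omega=\Omega_{I_1}\otimes\dots\otimes\Omega_{I_t}$. If $\sigma(v)\neq0$, then (iii) and \eqref{eq:order} give
$$v(\Omega)\geq\tfrac t2\sigma(v)-mt\geq\tfrac t4\sigma(v)\geq\sigma(v).$$
Thus $v(\Omega)\geq\sigma(v)$ for every prime divisor, and so $\Omega$ and all the $x_{ij}\Omega$ are regular sections of $mtK_Y$. By (i), the map defined by these sections is generically finite. Hence $K_Y$ is big.
\end{proof}

\section{Unit equations - concluding the proof}\label{sec:unit}

Fix a non-principal ultrafilter $\mathcal U$ on the positive integers, and let $\KK$ be the corresponding ultrapower of $\QQ$. It is convenient to express the uniformity that we need as a statement about $\KK$.

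\begin{Lemma}\label{lem:ultra}
If $Y$ is a positive-dimensional variety of general type over $\KK$, then $Y(\KK)$ is not Zariski dense in $Y$.
\end{Lemma}

\begin{proof}
We may assume that $Y$ is smooth and projective. Spread $Y$ out to a smooth projective family $\mathcal Y\to B$ of varieties of general type, where $B$ is the spectrum of a finitely generated $\QQ$-subalgebra of $\KK$. The base $B$ is geometrically irreducible, since $\QQ$ is algebraically closed in $\KK$.

Abramovich's theorem \cite{Ab} states that some fibred power $\mathcal Y^t_B$ of such a family has a dominant rational map to a positive-dimensional variety of general type. By specialisation, this map and its target may be defined over a number field. Theorem \ref{thm:BL} then shows that the $\QQ$-points of $\mathcal Y^t_B$ lie in a proper closed subset. By \L o\'s's theorem, its $\KK$-points lie in the same subset. As $Y^t$ is a base change of the generic fibre of $\mathcal Y_B^t\to B$, the set $Y(\KK)^t$ is not dense in $Y^t$. The lemma follows.
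\end{proof}

\begin{Theorem}\label{thm:unit}
For every $n\geq1$ and $\eps>0$ we have $U(n,r)\ll_{n,\eps}2^{\eps r}$.
\end{Theorem}

\begin{proof}
Suppose not. After absorbing the coefficients of \eqref{eq:unit} into the group, we obtain groups $\Gamma_\nu$ and finite sets $X_\nu\subset\Gamma_\nu^n$ of non-degenerate solutions of $z_1+\dots+z_n=1$ such that
$$L_\nu:=\log|X_\nu|\to\infty,\qquad\operatorname{rank}\Gamma_\nu\leq CL_\nu,$$
with $C$ fixed. Let $\Gamma\leq\KK^*$ and $X\subset\Gamma^n$ be the ultraproducts. If $S$ is an ultraproduct of finite sets $S_\nu$, put
$$\lambda(S):=\lim_{\mathcal U}\frac{\log|S_\nu|}{L_\nu}.$$
All sets to which we apply $\lambda$ are of this kind. We have $\lambda(S\cup S')=\max\{\lambda(S),\lambda(S')\}$. A coordinate projection $\pi$ of such a set has a largest fibre $F$, obtained by choosing one for each $\nu$, and $\lambda(S)\leq\lambda(\pi S)+\lambda(F)$. Closed sets below are defined over $\KK$. Recall that an irreducible one with dense $\KK$-points is geometrically irreducible.

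\emph{Step 1: a minimal subvariety.} Among closed subsets $W\subset\Gm^n$ of the hyperplane $z_1+\dots+z_n=1$ with $\lambda(W\cap X)>0$, choose one which is minimal under inclusion. Replace $X$ by $W\cap X$, and put $\alpha=\lambda(X)>0$. Then $W$ is irreducible, $X$ is dense in $W$, and $w:=\dim W\geq1$.

The stabiliser of $W$ is finite. Otherwise it contains a one-parameter subgroup $(t^{e_1},\dots,t^{e_n})$ with $e\neq0$. For $z\in X$ we would then have $\sum_j z_jt^{e_j}=1$ identically in $t$, contradicting non-degeneracy. Let $d$ be given by Lemma \ref{lem:gt}.

We claim that every closed $Z\subset W^s$ satisfies
\begin{equation}\label{eq:count}
\lambda(Z\cap X^s)\leq\frac{\alpha}{w}\dim Z.
\end{equation}
We use induction on $s$, the case $s=0$ being trivial. Project onto the first $s-1$ factors. The points over which the fibre of $Z$ is all of $W$ form a closed set of dimension at most $\dim Z-w$. The part of $Z\cap X^s$ above them therefore has $\lambda\leq\frac\alpha w(\dim Z-w)+\alpha$. The remaining part has a projection with $\lambda\leq\frac\alpha w\dim Z$. Its largest fibre lies in a proper closed subset of $W$, and so has $\lambda\leq0$ by minimality. This proves \eqref{eq:count}.

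\emph{Step 2: pigeonholing modulo $q$-th powers.} Let $M$ be a large integer, and let $q$ be a prime with $(2M+1)^d<q\leq2(2M+1)^d$. There are fewer than $q$ non-zero vectors $e\in\ZZ^M$ with $\sum|e_i|<d$, and none of them vanishes modulo $q$. A random choice therefore gives integers $b_1,\dots,b_M$ such that, for $e\in\ZZ^M$,
\begin{equation}\label{eq:code}
\sum_ib_ie_i\equiv0\pmod q\quad\Longrightarrow\quad e=0\ \text{ or }\ \sum_i|e_i|\geq d.
\end{equation}
Put $\beta=\alpha(1-\frac1{2w})$, and fix $M$ so large that $nC\log q<(\alpha-\beta)M$. The group $\Gamma_\nu^n$ has at most $q^{nCL_\nu}$ classes modulo $q$-th powers. Hence there is $c\in\Gamma^n$ such that
$$T:=\Big\{(x_1,\dots,x_M)\in X^M:\ \prod_ix_i^{b_i}=cy^q\text{ for some }y\in\Gamma^n\Big\}$$
satisfies $\lambda(T)>\beta M$. Here products are taken in the torus $\Gm^n$.

\emph{Step 3: a fibre with large projections.} Choose $J\subset\{1,\dots,M\}$, and a fibre $T'$ of $T$ obtained by fixing $(x_i)_{i\in J}$, so as to maximise $\lambda(T')+\beta|J|$. Since $\lambda(T)>\beta M$, not every index lies in $J$. Relabel so that the indices outside $J$ are $1,\dots,s$, and regard $T'$ as a subset of $X^s$.

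Let $Z$ be an irreducible component of the Zariski closure of $T'$ with $\lambda(Z\cap T')=\lambda(T')$. Then $Z\cap T'$ is dense in $Z$. Let $I\subset\{1,\dots,s\}$, and let $\rho$ be the dimension of the projection of $Z$ to $W^I$. By \eqref{eq:count}, we can fix the coordinates in $I$ so as to leave a fibre of $T'$ with $\lambda\geq\lambda(T')-\alpha\rho/w$. The maximal choice of $J$ forces $\alpha\rho/w\geq\beta|I|$, that is,
\begin{equation}\label{eq:proj}
\rho\geq\left(w-\tfrac12\right)|I|.
\end{equation}

\emph{Step 4: the cover.} For a suitable $c'\in\Gamma^n$, every point of $Z\cap T'$ lifts to a $\KK$-point of the finite cover
$$\Big\{(x_1,\dots,x_s,y)\in Z\times\Gm^n:\ \prod_{i\leq s}x_i^{b_i}=c'y^q\Big\}$$
of $Z$. The Zariski closure of these lifts has an irreducible component $Y$ which dominates $Z$. It is a positive-dimensional variety with dense $\KK$-points.

We apply Lemma \ref{lem:gt} over an algebraic closure of $\KK$. Condition (i) holds because the cover is finite, and (ii) is \eqref{eq:proj}. For a valuation $v$ as in (iii) and for each $j$, we have $\sum_{i\leq s}b_iv(x_{ij})=qv(y_j)$. So (iii) follows from \eqref{eq:code}. Hence $Y$ is of general type, contradicting Lemma \ref{lem:ultra}.
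\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{Lemma}\label{lem:paths}
Let $\Gamma\leq\QQ^*$ have rank at most $r$, and let $B\subset\QQ\setminus\{0,-1\}$ be finite and non-empty. Suppose that $B$ and $B+1$ each meet at most $R$ cosets of $\Gamma$. Then for every $m\geq2$,
$$|B|\leq2R\left(2^m+\big(|B|\,U(m,r)\big)^{1/m}\right).$$
\end{Lemma}

\begin{proof}
Put $\Delta=|B|/(2R)$. We may assume that $\Delta>2^m$. Partition $B$ in two ways, according to the coset of $a$ and according to the coset of $a+1$. Repeatedly delete any class with fewer than $\Delta$ remaining elements. Fewer than $2R\Delta=|B|$ elements are deleted. We are left with a non-empty set $B'$ in which all non-empty classes of both partitions have at least $\Delta$ elements.

Let $s_t=0$ for odd $t$ and $s_t=1$ for even $t$. Fix $a_0\in B'$ and put $g_0=1$. Consider sequences $a_1,\dots,a_m\in B'$ such that
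$$g_t:=g_{t-1}\frac{a_{t-1}+s_t}{a_t+s_t}\in\Gamma\qquad(1\leq t\leq m),$$
and such that no non-empty subsum of the terms $(-1)^tg_t$, $1\leq t\leq m$, equals $0$ or $a_0$. Given $a_0,\dots,a_{t-1}$, the first condition allows at least $\Delta$ choices of $a_t$, and these give distinct values of $g_t$. The second condition excludes at most $2^t$ of them. So there are at least $(\Delta-2^m)^m$ such sequences.

The numbers $z_t=g_t(a_t+s_t)$ satisfy $z_1=a_0$ and $z_{t+1}=g_t(a_t+s_{t+1})=z_t-(-1)^tg_t$. Therefore
$$a_0=\sum_{t=1}^{m-1}(-1)^tg_t+(a_m+s_m)g_m.$$
No non-empty subsum on the right vanishes. This holds by construction if the subsum omits the last term. If it includes the last term and vanishes, then the complementary subsum equals $a_0$, which is also impossible.

For fixed $a_m$, the tuple $(g_1,\dots,g_m)$ is thus a non-degenerate solution of a fixed equation of the form \eqref{eq:unit}, and it determines the sequence. Hence $(\Delta-2^m)^m\leq|B|\,U(m,r)$, as required.
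\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $A$ by $A/u$, we may assume that $u=1$. We may also assume that $\eps<1$. Let $N=|A|$ and $\delta=\eps/\max\{k,l\}$, and suppose that both inequalities fail.

Put $A_0=A\setminus\{0,-1\}$. For large $N$, Theorem \ref{thm:structure} applies with $K=2N^{1-\delta}$ to the $l$-fold products of $A_0$ and to the $k$-fold products of $A_0+1$. Apply it to both with parameter $\delta/4$, and let $\Gamma$ be the product of the two groups. Then $\Gamma$ has rank $r\ll\log N$. Moreover, there is $B\subset A_0$ with $|B|\geq N/2$ such that $B$ and $B+1$ each meet $O(N^{1-3\delta/4})$ cosets of $\Gamma$.

Fix an integer $m\geq4/\delta$. By Theorem \ref{thm:unit} we have $U(m,r)\ll N$. Lemma \ref{lem:paths} now gives
$$N\ll N^{1-3\delta/4}N^{2/m}\leq N^{1-\delta/4},$$
which is false for large $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:asymp}}

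We call a solution of
\begin{equation}\label{eq:energy}
(1+a_1)\cdots(1+a_k)=(1+a_{k+1})\cdots(1+a_{2k})
\end{equation}
\emph{trivial} if $(a_{k+1},\dots,a_{2k})$ is a permutation of $(a_1,\dots,a_k)$.

\begin{Lemma}\label{lem:energy}
Let $B\subset\QQ\setminus\{0,-1\}$ be finite. Suppose that $B$ meets at most $R\leq|B|^{1/2}$ cosets of a group $\Gamma$ of rank at most $r$, and put $U=\max_{n\leq2^{k+1}}U(n,r)$. Then the number of non-trivial solutions of \eqref{eq:energy} in $B^{2k}$ is
$$O_k\left(|B|^{k-1}+U^{2^k}R\,|B|^{k-1/2}\right).$$
\end{Lemma}

\begin{proof}
After expansion, \eqref{eq:energy} says that a sum of $2^{k+1}-2$ signed monomials vanishes. For each solution, partition these terms into minimal vanishing subsums. There are $O_k(1)$ possible partitions, and we fix one. It has fewer than $2^k$ parts.

Let $E$ be the lattice of all $e\in\ZZ^{2k}$ for which the substitution $a_i\mapsto a_it^{e_i}$ multiplies monomials in the same part by the same power of $t$. Let $J$ be the set of $i$ such that $e_i=0$ for all $e\in E$. Fix $e\in E$, depending only on the partition, with $e_i\neq0$ for all $i\notin J$. Each of our solutions then satisfies
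$$\prod_{i\leq k}(1+a_it^{e_i})=\prod_{j>k}(1+a_jt^{e_j})$$
identically in $t$. The factors indexed by $J$ are non-zero constants.

Form a graph on the indices outside $J$, joining $i\leq k$ to $j>k$ when their factors have a common zero in $\mathbb C^*$. We may fix this graph too. It has no isolated vertex, so it has $c\leq k-|J|/2$ components. Along an edge we have $(-a_i)^{e_j}=(-a_j)^{e_i}$. Hence there are $O_k(|B|^c)$ choices for $(a_i)_{i\notin J}$.

Suppose first that $J\neq\emptyset$. Choose $(a_i)_{i\notin J}$, and choose the cosets of the $a_i$ with $i\in J$. The coset of every monomial is now known. Dividing a part by one of its terms gives a non-degenerate solution of an equation of the form \eqref{eq:unit}. So there are at most $U^{2^k}$ possibilities for the collection of ratios of monomials within parts. For $i\in J$, the $i$-th unit vector is orthogonal to $E$, and so it lies in the rational span of the exponent vectors of these ratios. The ratios therefore determine a fixed positive power of $a_i$. The number of solutions in this case is
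$$\ll|B|^{k-|J|/2}R^{|J|}U^{2^k}\leq U^{2^k}R\,|B|^{k-1/2}.$$

Now suppose that $J=\emptyset$. If $c\leq k-1$ there are $O(|B|^{k-1})$ solutions. Otherwise the graph is a perfect matching, and matched factors have the same zeros. For each edge we then have either $e_j=e_i$ and $a_j=a_i$, or $e_j=-e_i$ and $a_j=1/a_i$. If all edges are of the first kind, the solution is trivial. If not, then \eqref{eq:energy} says that the product of the $a_i$, $i\leq k$, over the edges of the second kind is $1$. This again leaves $O(|B|^{k-1})$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
We may assume that $u=1$ and $\delta\leq1/2$. Let $N=|A|$, and fix $0<\eps<\delta/2$. Theorem \ref{thm:structure}, applied to the two-fold products of $A\setminus\{0,-1\}$, gives a subset $B$ with $|B|\geq(1-\eps)(N-2)$ which meets $R\ll N^{1/2-\delta/2}$ cosets of a group of rank $O(\log N)$.

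By Theorem \ref{thm:unit} we have $U^{2^k}\ll N^{\delta/4}$. So Lemma \ref{lem:energy} shows that \eqref{eq:energy} has $O(N^{k-\delta/4})$ non-trivial solutions in $B^{2k}$. Consequently,
$$\binom{|B|}{k}-O_{k,\delta,\eps}(N^{k-\delta/4})\leq|(A+1)^{(k)}|\leq\binom{N+k-1}{k}.$$
Letting $N\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

In the shorter range $|AA|=K|A|$ with $K\leq|A|^{c(k)}$, the same asymptotic formula holds without Theorem \ref{thm:BL}. Indeed, the weak polynomial Freiman--Ruzsa theorem over $\ZZ$ \cite{GGMT} and Ruzsa's covering lemma place $A\setminus\{0\}$ in $(2K)^{O(1)}$ cosets of a group of rank $r=O(\log2K)$. One then applies Lemma \ref{lem:energy} with the bound $U(n,r)\leq2^{O_n(r+1)}$ from \cite{AmV}.

\end{document}
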